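\documentclass[10pt]{amsart}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Vanishing viscosity with singular shocks]
{The vanishing viscosity limit for the Cauchy problem\\
of a system of conservation laws with singular shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Keyfitz--Kranzer system with constant viscosity. For all bounded
initial data, and for data containing Dirac masses, the viscous solutions exist
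globally and a subsequence converges to a global renormalized solution of the
inviscid system. This notion of solution rests on an entropy inequality that
encodes both the Rankine--Hugoniot deficit and over-compressibility. For the
Riemann data of a singular shock with $u_L-u_R\ge4$, we show that the whole
family converges to that shock.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Keyfitz and Kranzer \cite{KK89,KK95} discovered that the system
\begin{equation}\label{claw}
\begin{aligned}
 &u_t+(f_1)_x=0, &\qquad f_1&=u^2-v,\\
 &v_t+(f_2)_x=0, & f_2&=\tfrac13u^3-u,
\end{aligned}
\end{equation}
where $x\in\R$ and $t\ge0$, has Riemann problems that cannot be solved by shocks
and rarefactions. This happens although the system is strictly hyperbolic and
genuinely nonlinear, with characteristic speeds $u\pm1$. They solved these
problems with \emph{singular shocks}. A singular shock is a discontinuity along
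a curve $x=X(t)$ on which $v$ carries a Dirac mass $m(t)>0$, subject to
\begin{equation}\label{sshock}
 X'[u]=[f_1],\qquad m'=X'[v]-[f_2],\qquad u_++1\le X'\le u_--1 .
\end{equation}
Here $\mp$ denote the left and right limits and $[u]=u_+-u_-$. The second
relation gives the Rankine--Hugoniot deficit, and the third is
over-compressibility. See \cite{Sever07,Keyfitz11} for surveys.

The natural test of \eqref{sshock} is the limit $\eps\to0$ in
\begin{equation}\label{visc}
 u_t+(f_1)_x=\eps u_{xx},\qquad v_t+(f_2)_x=\eps v_{xx}.
\end{equation}
Approximate solutions of \eqref{visc} that tend to singular shocks were built by
Sever \cite{Sever02}. Sanders and Sever \cite{SS03} derived basic properties of
such limits and studied them numerically. If $\eps$ is replaced by $\eps t$, the
Riemann problem becomes a boundary value problem for ordinary differential
equations. Schecter \cite{Schecter04} solved that problem, and Hsu \cite{Hsu15}
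proved that its solutions converge and have height of order $\eps^{-2}$. For the
inviscid Cauchy problem, Sever \cite{Sever10} used front tracking to construct
solutions for a class of large data with finitely many Dirac masses.

To our knowledge, the convergence of \eqref{visc} for general data has remained
open, as has the existence of solutions of \eqref{claw} for data that are merely
bounded. The difficulty is that the viscous solutions concentrate. In the
profiles just mentioned, $f_2$ is not even bounded in $L^1_\loc$.

In this paper we prove convergence along a subsequence, and global existence,
with no restriction on the size or the variation of the data. We work with the
potentials $U_x=u$ and $V_x=v$, which remain locally bounded. Each of them
satisfies scalar Hamilton--Jacobi inequalities, and these replace the missing
bound on the flux. We then test the entropy inequalities against functions of
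$(U,V)$. The entropies we use decay exponentially where $v$ is large, so every
term passes to the limit. The limiting inequality still detects the
concentrations, because $V$ jumps across them. Comparison arguments for the
potentials also identify the limit for the Riemann data of strong singular shocks.

Section \ref{sec_main} contains the statements, and Section \ref{sec_consistency}
shows that our notion of solution reproduces \eqref{sshock}.
Section \ref{sec_cc} collects the tools from compensated compactness, and
Section \ref{sec_visc} gives the estimates for \eqref{visc}. The Main Theorem is
proved in Section \ref{sec_complete}. The Riemann problem is treated in
Section \ref{sec_riemann}.

\section{Main Result}\label{sec_main}
We use the variables
\[
 w=\tfrac12u^2-v,\qquad r=w+u,\qquad z=w-u .
\]
Smooth solutions of \eqref{claw} are isothermal gas flows with velocity $u$ and
density $\rho=e^w$ (see \cite{Keyfitz11}), and $r,z$ are Riemann invariants. For
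$-1<c<1$ we have the entropy pairs used by Huang and Wang \cite{HW02} for
isothermal flow,
\begin{equation}\label{def_eta}
 \eta_c=\exp\Big(\frac{w+cu}{1-c^2}\Big),\qquad q_c=(u+c)\eta_c .
\end{equation}
For $M\ge0$ set
\begin{equation}\label{def_Sigma}
 \Sigma_M=\{r\le M,\ z\le M\}=\{v+M\ge\tfrac12u^2+|u|\}.
\end{equation}
On $\Sigma_M$ we have $|u|\le M-w$, and hence $\eta_c\le C(c,M)\,e^{w/2}$.
Consequently,
\begin{equation}\label{decay}
 \text{$\sqrt{\eta_c}\,P$ is bounded on $\Sigma_M$ for every polynomial $P=P(u,v)$.}
\end{equation}

The initial data are $(u_0,v_0+\mu_0)$, where $u_0,v_0\in L^1_\loc(\R)$ and
$\mu_0\ge0$ is a singular Radon measure, possibly zero. \emph{Singular} always
refers to Lebesgue measure. Fix primitives $U_0$ of $u_0$ and $V_0$ of $v_0+\mu_0$.

\begin{defn}\label{defn_sol}
Let $U\in C(\R\times[0,\infty))$, and let $V\in C([0,\infty);L^1_\loc(\R))$ be
locally bounded, with $(U,V)=(U_0,V_0)$ at $t=0$. We call $(U_x,V_x)$ a
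\emph{renormalized solution} of \eqref{claw} if the following hold.
\begin{enumerate}
\item[(S1)] $U_x=u$ and $V_x=v+\mu$, where $(u,v)$ is locally integrable with
values in some $\Sigma_M$, and $\mu\ge0$ is a singular Radon measure. Moreover
$|U_t+f_1|\le\mu$ as measures.
\item[(S2)] For each $c\in(-1,1)$ and each nonnegative
$\Psi(x,t,p_1,p_2)\in C^1_c(\R\times[0,\infty)\times\R^2)$,
\begin{equation}\label{renorm}
 \iint\Big\{\eta_c\big(\Psi_t-f_1\Psi_{p_1}-f_2\Psi_{p_2}\big)
 +q_c\big(\Psi_x+u\Psi_{p_1}+v\Psi_{p_2}\big)\Big\}\,dx\,dt
 +\int\eta_c(u_0,v_0)\,\Psi|_{t=0}\,dx\ge0,
\end{equation}
where $\Psi$ and its derivatives are evaluated at $(p_1,p_2)=(U,V)(x,t)$.
\end{enumerate}
\end{defn}

All nonlinear functions here are evaluated at the regular part $(u,v)$. By
\eqref{decay}, the integrands in \eqref{renorm} are bounded. The name is chosen
by analogy with \cite{DL89}.

As initial data for \eqref{visc} we take $(u_0,v_0+\mu_0)*\zeta_\eps$, where
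$\zeta_\eps\ge0$ is a standard even mollifier supported in $[-\eps,\eps]$. If
$\mu_0=0$ and $(u_0,v_0)$ is bounded, the mollification may be omitted.

\begin{main}
Assume that, for some $M\ge0$,
\begin{enumerate}
\item[$\mathrm{(H1)}$] $(u_0,v_0)\in\Sigma_M$ almost everywhere;
\item[$\mathrm{(H2)}$] $\int_x^{x+1}|v_0|+\mu_0([x,x+1])\le M$ for all $x\in\R$.
\end{enumerate}
Then for each $\eps\in(0,1]$ the system \eqref{visc} has a global solution
$(u^\eps,v^\eps)$, smooth for $t>0$, with $v^\eps\le C_T\,\eps^{-2}$ for $t\le T$.
Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{conv}
\begin{aligned}
 &(u^\eps,v^\eps)\to(u,v) &&\text{almost everywhere},\\
 &u^\eps\to u &&\text{in $L^p_\loc$ for $1\le p<2$},\\
 &v^\eps\rightharpoonup v+\mu &&\text{as Radon measures},
\end{aligned}
\end{equation}
where $(u,v+\mu)$ is a renormalized solution of \eqref{claw} with data
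$(u_0,v_0+\mu_0)$. Moreover, on any open subset of $\{t>0\}$ where the regular
part $v$ is bounded,
\begin{equation}\label{measure_sol}
 u_t+(u^2-v)_x=0,\qquad (v+\mu)_t+\big(\tfrac13u^3-u+\sigma\mu\big)_x=0
\end{equation}
in the sense of distributions, for some bounded Borel function $\sigma$.
\end{main}

Every $(u_0,v_0)\in L^\infty(\R)^2$ satisfies (H1) and (H2). The next theorem
shows that such data do produce concentrations. Consider
\begin{equation}\label{riemann}
 (u_0,v_0)=\begin{cases}(u_L,v_L),&x<0,\\(u_R,v_R),&x>0,\end{cases}
 \qquad s=\frac{[f_1]}{[u]},\qquad e_0=s[v]-[f_2].
\end{equation}

\begin{thm}\label{thm_riemann}
Suppose that $u_R+1\le s\le u_L-1$ and $u_L-u_R\ge4$. Then $e_0>0$, and as
$\eps\to0$ the solutions of \eqref{visc} with the exact data \eqref{riemann} satisfy
\[
 u^\eps(\cdot,t)\rightharpoonup u_0(\cdot-st),\qquad
 v^\eps(\cdot,t)\rightharpoonup v_0(\cdot-st)+e_0t\,\delta_{st}
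\]
for every $t>0$. On $\R\setminus\{st\}$ the convergence is strong in
$L^2_\loc\times L^1_\loc$.
\end{thm}

\begin{rmk}
We do not prove uniqueness for general data. Nor do we prove that the regular
part $v$ stays bounded; where it is unbounded, we obtain the equations only in
the sense of Definition \ref{defn_sol}. The data \eqref{riemann} define a singular
shock when $u_R+1\le s\le u_L-1$ and $e_0>0$, and this forces $u_L-u_R>3$. In the
range $3<u_L-u_R<4$ the Main Theorem applies, but we have not identified the limit.
\end{rmk}

\section{Consistency with Singular Shocks}\label{sec_consistency}
Only the values of $\Psi$ near the graph of $(U,V)$ enter \eqref{renorm}. After
inserting a cutoff, we may therefore use any $C^1$ function that has compact
support in $(x,t)$ and is nonnegative near the closure of that graph. We do so
without further comment.

\begin{prop}\label{prop_consistency}
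Let $x=X(t)$ be a $C^1$ curve that divides an open set $\Omega\subset\{t>0\}$ into
two parts. Let $U$ and $V$ be $C^2$ up to the curve on each side. Suppose that $U$
is continuous and that $m(t)=[V]>0$. Then \eqref{renorm} holds for all $c$ and all
$\Psi$ supported over $\Omega$ if and only if
\begin{equation}\label{cons}
 U_t=-f_1\ \text{ and }\ V_t=-f_2\ \text{ off the curve},\qquad
 u_++1\le X'\le u_--1 .
\end{equation}
In that case \eqref{claw} holds off the curve and \eqref{sshock} holds on it.
\end{prop}

\begin{proof}
Assume \eqref{renorm}. Take $\Psi=\varphi\,(\gamma\pm(p_2-V(x,t)))$, where
$\varphi(x,t)\ge0$ is supported off the curve, and let $\gamma\downarrow0$. This
gives $\iint\varphi\,\eta_c(V_t+f_2)=0$, so $V_t=-f_2$ off the curve. In the same
way $U_t=-f_1$.

Now suppose that these two equations hold. Then $(\eta_c)_t+(q_c)_x=0$ off the
curve, and the brackets in \eqref{renorm} are the total derivatives of
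$\Psi(x,t,U,V)$. After integration by parts, \eqref{renorm} reads
\[
 \int\Big\{(u_-+c-X')\,\eta_{c,-}\Psi(X,t,U,V_-)
 -(u_++c-X')\,\eta_{c,+}\Psi(X,t,U,V_+)\Big\}\,dt\ge0 .
\]
Since $V_-\ne V_+$, the two values of $\Psi$ can be chosen independently. The
inequality is thus equivalent to $u_++c\le X'\le u_-+c$. Requiring this for all
$|c|<1$ gives the last condition in \eqref{cons}. Differentiating $[U]=0$ and
$[V]=m$ along the curve gives the first two relations in \eqref{sshock}.
\end{proof}

\section{Compensated Compactness}\label{sec_cc}
\subsection{The Commutation Relation}
We recall two results of Murat and Tartar; see \cite{Tartar79,Evans90}.
\emph{Murat's lemma} concerns a sequence that is bounded in $W^{-1,\infty}_\loc$.
If it is the sum of a sequence precompact in $H^{-1}_\loc$ and a sequence bounded
in $L^1_\loc$, then it is precompact in $H^{-1}_\loc$. The \emph{div-curl lemma}
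concerns two sequences $(\eta^\eps,q^\eps)$ and $(\tilde\eta^\eps,\tilde q^\eps)$
with weak-$*$ limits $(\eta,q)$ and $(\tilde\eta,\tilde q)$ in $L^\infty$. If
$\eta^\eps_t+q^\eps_x$ and $\tilde\eta^\eps_t+\tilde q^\eps_x$ are precompact in
$H^{-1}_\loc$, then
$\eta^\eps\tilde q^\eps-\tilde\eta^\eps q^\eps\rightharpoonup\eta\tilde q-\tilde\eta q$.

For the pairs \eqref{def_eta}, the conclusion of the div-curl lemma takes the form
\begin{equation}\label{commute}
 (c'-c)\av{\eta_c\eta_{c'}}=\av{\eta_c}\av{q_{c'}}-\av{\eta_{c'}}\av{q_c},
 \qquad c,c'\in(-1,1),
\end{equation}
where $\av{\cdot}$ denotes integration against a Young measure.

\subsection{Reduction of Young Measures}
The next proposition is the vacuum-free case of the reduction theorem of Huang
and Wang \cite{HW02}. The idea of continuing analytically in the parameter is
also theirs. We include a short proof.

\begin{prop}\label{prop_reduction}
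A probability measure on $\Sigma_M$ that satisfies \eqref{commute} is a Dirac mass.
\end{prop}

\begin{proof}
The relation \eqref{commute} is invariant under translations of $(r,z)$. We may
therefore assume that $r$ and $z$ both have essential supremum $0$. The function
$G(\lambda_1,\lambda_2)=\av{e^{(\lambda_1r+\lambda_2z)/4}}$ is then holomorphic
for $\operatorname{Re}\lambda_1,\operatorname{Re}\lambda_2>0$, with $|G|\le1$, and
\begin{equation}\label{G_lower}
 G(\lambda,4)=e^{-o(\lambda)},\qquad G(4,\lambda)=e^{-o(\lambda)}
 \qquad\text{as }\lambda\to+\infty .
\end{equation}
Write $c=(k-1)/(k+1)$ with $k>0$, so that $4\log\eta_c=(1+k)r+(1+1/k)z$. Put
$\alpha(k)=(1+k)\av{\eta_c}$ and $\beta(k)=\frac12(1+k)\av{q_c}$. Then
\eqref{commute} becomes
\[
 \Gamma(k,l):=(k-l)\,G\big(2+k+l,\ 2+\tfrac1k+\tfrac1l\big)
 =\alpha(l)\beta(k)-\alpha(k)\beta(l).
\]
Fix $m>0$. The Pl\"ucker identity for $2\times2$ determinants gives, for $k,l>0$,
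\begin{equation}\label{plucker}
 \Gamma(k,m)=-\frac{\Gamma(k,l)\Gamma(2l,m)+\Gamma(k,2l)\Gamma(m,l)}{\Gamma(l,2l)} .
\end{equation}
The right side is holomorphic in $k$ on
\[
 \Omega_l=\big\{k\ne0:\ \operatorname{Re}k>-2-l,\ \
 \operatorname{Re}\tfrac1k>-2-\tfrac1{2l}\big\}.
\]
Each $\Omega_l\cap\Omega_{l'}$ is a half-plane with a closed interior disc removed.
It is connected and contains the positive axis, so these extensions agree. We
have $k\in\Omega_l$ for $l=|k|$ if $|k|\ge1$, and for $l=|k|/2$ if $0<|k|<1$.
Thus $\Gamma(\cdot,m)$ extends to $\mathbb C\setminus\{0\}$, and
$\Gamma(k,m)=h_1(k)+h_2(1/k)$ with $h_1,h_2$ entire.

With these choices of $l$, the numerator in \eqref{plucker} is $O(1+|k|^2)$. The
denominator has modulus $l\,G(2+3l,2+\frac3{2l})$, which is $e^{-o(l+1/l)}$ as
$l\to0$ or $l\to\infty$ by \eqref{G_lower}. Hence $h_1$ and $h_2$ are of
exponential type zero. On the imaginary axis, the definition of $\Gamma$ gives
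$|\Gamma(k,m)|\le|k|+m$. An entire function of exponential type zero that is
$O(|k|^n)$ on a line is a polynomial of degree at most $n$
\cite[Chapter 6]{Boas54}. So $h_1$ is affine and $h_2$ is constant.

Since $\Gamma(m,m)=0$, it follows that $G(2+k+m,2+\frac1k+\frac1m)$ is independent
of $k$. By symmetry it is also independent of $m$. The map
$(k,m)\mapsto(k+m,\frac1k+\frac1m)$ is a local diffeomorphism for $k\ne m$, so
$\nabla G$ vanishes at a point with positive coordinates. As $r,z\le0$, this forces
$r=z=0$ almost surely.
\end{proof}

\section{Viscous Solutions}\label{sec_visc}
In this section we fix $\eps\in(0,1]$ and drop the superscript. The constants $C$
and $C_T$ may depend on the data, but not on $\eps$.

The data for \eqref{visc} are bounded. The usual contraction argument (see e.g.\
\cite{HS85}) gives a unique solution on a maximal interval $[0,T^*)$ that is bounded
for $t\le T<T^*$. It is smooth for $t>0$ and takes its data in $L^1_\loc$. If
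$T^*<\infty$, it is unbounded as $t\to T^*$. Define the potentials by Duhamel's
formula for
\begin{equation}\label{potentials}
 U_t+f_1=\eps U_{xx},\qquad V_t+f_2=\eps V_{xx},
\end{equation}
with data $(U_0,V_0)$, mollified whenever $(u_0,v_0+\mu_0)$ is. They are continuous
up to $t=0$ and satisfy $U_x=u$, $V_x=v$. For $t\le T<T^*$ they differ from their
data by bounded functions.

\subsection{The Invariant Region}
We use the maximum principle in the following form.

\begin{lem}\label{lem_max}
Let $h$ be smooth on $\R\times(t_0,T]$. Suppose that $h_+$ is bounded, that
$h_+(\cdot,t)\to0$ in $L^1_\loc$ as $t\downarrow t_0$, and that
$h_t-\eps h_{xx}\le B|h_x|$ on $\{h>0\}$ for some constant $B$. Then $h\le0$.
\end{lem}

\begin{proof}
Multiplying by $h_+\omega^2$ with $\omega\in C_c^\infty(\R)$ gives
$\frac{d}{dt}\int h_+^2\omega^2\le C(B,\eps)\int h_+^2(\omega^2+\omega_x^2)$.
Integrate in time, let $\omega\to e^{-|x|}$ in $H^1$, and apply Gronwall's inequality.
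\end{proof}

A direct calculation from \eqref{visc} gives
\begin{equation}\label{rz}
 r_t+(u+1)r_x-\eps r_{xx}=-\eps u_x^2,\qquad
 z_t+(u-1)z_x-\eps z_{xx}=-\eps u_x^2,
\end{equation}
and
\begin{equation}\label{entropy}
 (\eta_c)_t+(q_c)_x=\eps(\eta_c)_{xx}-D_c,\qquad
 D_c=\eps\eta_c\Big(\frac{(w_x+cu_x)^2}{(1-c^2)^2}+\frac{u_x^2}{1-c^2}\Big).
\end{equation}
The set $\Sigma_M$ is convex and is preserved when $v$ increases, so the mollified
data lie in it. By \eqref{rz} and Lemma \ref{lem_max}, it is an invariant region in
the sense of \cite{CCS77}: $(u,v)\in\Sigma_M$ for $t<T^*$. In particular,
\begin{equation}\label{flux_bounds}
 u^2\le2(v+M),\qquad |f_1|\le v+2M,\qquad |f_2|\le k(v):=|v+M|^{3/2}+|v+M| ,
\end{equation}
and $V+Mx$ is nondecreasing in $x$.

\subsection{Estimates for the Potentials}
By \eqref{flux_bounds}, $V$ satisfies the closed inequality
$|V_t-\eps V_{xx}|\le k(V_x)$. This gives the following comparison principle.

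\begin{lem}\label{lem_compare}
Let $\phi$ have Lipschitz constant $K$, and suppose that $V(\cdot,t_0)\le\phi$. Then
\[
 V(\cdot,t)\le\phi+C_K\big(t-t_0+\sqrt{\eps(t-t_0)}\big),\qquad t_0\le t<T^*,
\]
where $C_K$ depends only on $K$ and $M$. The same statement holds for $-V$.
\end{lem}

\begin{proof}
Let $\phi_\delta=\phi*\zeta_\delta$ and
$\Lambda=\max_{|p|\le K}k(p)+\eps\|\phi_\delta''\|_\infty$. The function
$h=V-\phi_\delta-K\delta-\Lambda(t-t_0)$ is nonpositive at $t=t_0$ and satisfies
\[
 h_t-\eps h_{xx}\le k(V_x)-k(\phi_\delta')\le B|h_x|
\]
for $t\le T<T^*$, since $V_x$ is bounded there. By Lemma \ref{lem_max}, $h\le0$.
Now use $\|\phi_\delta''\|_\infty\le CK/\delta$ and choose
$\delta=\sqrt{\eps(t-t_0)}$. The proof for $-V$ is the same.
\end{proof}

\begin{prop}\label{prop_estimates}
We have $T^*=\infty$. For $t\le T$ and all $x$,
\begin{equation}\label{bounds}
 |U-U(\cdot,0)|+|V-V(\cdot,0)|\le C_T,\qquad
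 \int_x^{x+1}(v+M)\le C_T,\qquad v\le C_T\,\eps^{-2}.
\end{equation}
As $\eps$ ranges over $(0,1]$, the functions $U$ are precompact in
$C_\loc(\R\times[0,T])$, and the functions $V$ are precompact in
$C([0,T];L^1_\loc)$. Finally, for each $c$ and $R$,
\begin{equation}\label{dissipation}
 \int_0^T\!\!\int_{-R}^R\eps\,\eta_c\,(u_x^2+w_x^2)\,dx\,dt\le C(c,R,T).
\end{equation}
\end{prop}

\begin{proof}
By (H2), $V(\cdot,0)$ is within a distance $C$ of a function with Lipschitz
constant $C$. Lemma \ref{lem_compare} gives $|V-V(\cdot,0)|\le C(1+t)$ for $t<T^*$.
Hence $\int_x^{x+1}(v+M)\le C(1+t)$.

Let $T<T^*$ and $\Lambda=\max\{1,\sup_{t\le T}\|v+M\|_\infty\}$. Then
$|f_2|\le2\Lambda^{3/2}$. Apply Duhamel's formula to $v+M$ over a time interval of
length at most $\tau=\eps/(36\Lambda)$. The flux contributes at most
$3\Lambda^{3/2}\sqrt{\tau/\eps}=\Lambda/2$. If $t\le\tau$ we start from time $0$,
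and the heat term is at most $C/\eps$. If $t>\tau$ we start from time $t-\tau$. The
local mass bound then shows that the heat term is at most
$C(1+T)/\sqrt{\eps\tau}=6C(1+T)\sqrt\Lambda/\eps$. Thus
$\Lambda\le C(1+T)^2\eps^{-2}$. Together with \eqref{flux_bounds}, this gives
$T^*=\infty$.

By \eqref{flux_bounds}, the integrals of $u^2$ and $|f_1|$ over unit intervals are
at most $C_T$. So for $\delta\le1$, convolution in $x$ gives
$|U-U*\zeta_\delta|\le C_T\sqrt\delta$ and
$|(U*\zeta_\delta)_t|\le C_T\delta^{-2}$. This proves the bound on $U$ and its
equicontinuity.

Let $W=V+Mx$. By monotonicity and the local mass bound, for all $x$ and $x'$,
\[
 W(x',t_0)\le W(x+\delta,t_0)+2C_T\delta^{-1}|x'-x| ,
\]
and there is a similar lower bound. For $0\le t-t_0\le1$, Lemma \ref{lem_compare}
then yields
\[
 W(x-\delta,t_0)-C_{T,\delta}\sqrt{t-t_0}\le W(x,t)\le
 W(x+\delta,t_0)+C_{T,\delta}\sqrt{t-t_0}.
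\]
The integral of $W(x+\delta,t_0)-W(x-\delta,t_0)$ over a unit interval is at most
$C_T\delta$. So $V$ is equicontinuous in $t$ with values in $L^1_\loc$.
Precompactness follows from the theorems of Helly and Arzel\`a--Ascoli.

Finally, $\eta_c$ and $q_c$ are bounded on $\Sigma_M$. Integrating \eqref{entropy}
against a cutoff in $x$ gives \eqref{dissipation}.
\end{proof}

\section{Completing the Proof of the Main Theorem}\label{sec_complete}
Proposition \ref{prop_estimates} gives the assertions about $(u^\eps,v^\eps)$ for
fixed $\eps$. We now pass to a subsequence along which $U^\eps\to U$ locally
uniformly, and $V^\eps\to V$ in $C([0,T];L^1_\loc)$ for all $T$. For each $t$ we
choose the representative of $V(\cdot,t)$ for which $V+Mx$ is nondecreasing and
right-continuous.

\subsection{Convergence}
\begin{prop}\label{prop_limit}
Along a further subsequence, \eqref{conv} holds with $u=U_x$ and
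$\mu:=V_x-v\ge0$. Moreover $|U_t+f_1|\le\mu$, and $\mathrm{(S2)}$ holds.
\end{prop}

\begin{proof}
By \eqref{dissipation}, $D_c$ is bounded in $L^1_\loc$, and $\eps(\eta_c)_x\to0$ in
$L^2_\loc$. Murat's lemma and \eqref{entropy} show that $(\eta_c)_t+(q_c)_x$ is
precompact in $H^{-1}_\loc$. The function $v+M$ has compact sublevel sets in
$\Sigma_M$. So by \eqref{bounds}, a subsequence of $(u^\eps,v^\eps)$ generates a
Young measure consisting of probability measures on $\Sigma_M$. The div-curl lemma
gives \eqref{commute} at almost every point, first for rational $c,c'$ and then for
all $c,c'$ by continuity. By Proposition \ref{prop_reduction}, $(u^\eps,v^\eps)$
converges locally in measure, and a subsequence converges almost everywhere. Since
$u^\eps$ is bounded in $L^2_\loc$, it converges in $L^p_\loc$ for $p<2$, and $u=U_x$.

The sequences $v^\eps$ and $f_1^\eps$ are bounded in $L^1_\loc$. By
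\eqref{potentials}, they converge as measures to $V_x$ and $-U_t$. Fatou's lemma,
applied to the nonnegative functions $v^\eps+2M\pm f_1^\eps$, gives
$\mu\ge\pm(U_t+f_1)$. In particular $\mu\ge0$.

Multiply \eqref{entropy} by $\Psi(x,t,U^\eps,V^\eps)$, integrate by parts, and use
\eqref{potentials} and $D_c\ge0$. We obtain \eqref{renorm} for the viscous
solution, with the additional integrand
\[
 \eps\eta_c\big(u_x\Psi_{p_1}+v_x\Psi_{p_2}\big)
 -\eps(\eta_c)_x\big(\Psi_x+u\Psi_{p_1}+v\Psi_{p_2}\big).
\]
Since $v_x=uu_x-w_x$, \eqref{decay} bounds this by
$C\eps\sqrt{\eta_c}\,(|u_x|+|w_x|)$. Its integral is $O(\sqrt\eps)$ by
\eqref{dissipation}. All other integrands, including the one at $t=0$, are
uniformly bounded and converge almost everywhere. This proves (S2).
\end{proof}

\subsection{The Concentration Measure}
So far $\mu$ could have an absolutely continuous part, produced by many small
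spikes spread through a region. We rule this out by rescaling \eqref{renorm}.

\begin{prop}\label{prop_singular}
The measure $\mu$ is singular. On any open set where $V_t$ is a Radon measure, the
absolutely continuous part of $V_t$ is $-f_2$.
\end{prop}

\begin{proof}
Almost every point $(x_0,t_0)$ with $t_0>0$ has two properties. First, it is a
Lebesgue point of $\eta_c$, $q_c$ and $vq_c-f_2\eta_c$ for $c=0$ and $c=\frac12$.
Second, $V(\cdot,t_0)$ is differentiable at $x_0$. Fix such a point, and denote
values there by a superscript $0$.

By differentiability and \eqref{bounds}, $|V(x,t_0)-V^0|\le K|x-x_0|$ for some $K$
and all $x$. The functions $V^\eps(\cdot,t_0)+Mx$ are monotone, converge in
$L^1_\loc$, and have uniformly linear growth. After increasing $K$, we therefore have
\[
 |V^\eps(x,t_0)-V^0|\le K|x-x_0|+o(1)\quad\text{uniformly in }x .
\]
Lemma \ref{lem_compare} now gives $|V(x,t)-V^0|\le K|x-x_0|+C_K(t-t_0)$ for
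$t\ge t_0$. Hence the functions
\[
 V_\delta(\xi,\tau)=\delta^{-1}\big(V(x_0+\delta\xi,t_0+\delta\tau)-V^0\big)
\]
are bounded on $Q=(-1,1)\times(0,1)$ by a constant $K_1$. Let $V_*$ be a weak-$*$
limit point as $\delta\to0$.

In \eqref{renorm} take $\Psi=\varphi(\xi,\tau)\,(K_1+1\pm(p_2-V^0)/\delta)$, with
$0\le\varphi\in C_c^\infty(Q)$. This gives
\[
 \iint_Q(K_1+1\pm V_\delta)(\eta_c\varphi_\tau+q_c\varphi_\xi)
 \pm\varphi\,(vq_c-f_2\eta_c)\;d\xi\,d\tau\ge0 .
\]
Let $\delta\to0$ and use the Lebesgue property. Both signs are allowed and
$\eta_c^0>0$, so
\[
 (\partial_\tau V_*+f_2^0)+(u^0+c)(\partial_\xi V_*-v^0)=0
 \quad\text{in }Q,\qquad c=0,\tfrac12 .
\]
Thus $\partial_\xi V_*=v^0$ and $\partial_\tau V_*=-f_2^0$. On the other hand, for
almost every $(x_0,t_0)$, the Lebesgue differentiation theorem shows that
$\partial_\xi V_\delta$ converges to the density at $(x_0,t_0)$ of the absolutely
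continuous part of $V_x$. That part is therefore $v$. The same argument applies to
$V_t$ wherever it is a measure.
\end{proof}

Propositions \ref{prop_limit} and \ref{prop_singular} show that $(u,v+\mu)$ is a
renormalized solution.

\subsection{The Conservation Laws}
\begin{prop}\label{prop_laws}
If $v$ is bounded on an open set $\Omega\subset\{t>0\}$, then \eqref{measure_sol}
holds in $\Omega$.
\end{prop}

\begin{proof}
On $\Omega$, the function $u$ is bounded and $\rho=\eta_0=e^w$ lies between two
positive constants $\rho_1$ and $\rho_2$.

Let $\nu=U_t+f_1$, and let $U_\delta,\nu_\delta$ be mollifications in $(x,t)$. Let
$0\le\varphi\in C_c^\infty(\Omega)$ and $\gamma>0$. Since $U$ is continuous,
$\Psi=\varphi\,(\gamma\pm(p_1-U_\delta))$ is admissible in \eqref{renorm} for small
$\delta$. With $c=0$ we get
\[
 \Big|\iint\varphi\rho\,\big(f_1+\partial_tU_\delta-u(u-\partial_xU_\delta)\big)\Big|
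 \le C(\varphi)\,\gamma .
\]
Letting $\delta\to0$ and then $\gamma\to0$ shows that $\rho\nu_\delta\to0$ in
distributions. Let $\nu=\nu^+-\nu^-$ be the Jordan decomposition. Along a
subsequence, $\rho\,(\nu^\pm)_\delta\rightharpoonup\tilde\nu^\pm$, where
$\rho_1\nu^\pm\le\tilde\nu^\pm\le\rho_2\nu^\pm$. The measures $\tilde\nu^\pm$ are
equal and mutually singular, so they vanish. Hence $U_t=-f_1$, which gives the
first equation.

Next choose $K$ with $|u|\le K$ and $|uv-f_2|\le K$ on $\Omega$. Let $\chi$ be a
nondecreasing $C^1$ function that vanishes exactly on $(-\infty,0]$. For
$\lambda\in\R$, take $\Psi=\varphi\,\chi(\pm p_2-\lambda-Kt)$ in \eqref{renorm}.
This shows that $n=\rho\,\chi(\pm V-\lambda-Kt)\ge0$ satisfies
\[
 n_t+(un)_x\le0\quad\text{in }\Omega .
\]
Integrate over a triangle in $\Omega$ whose base lies at time $t_0$ and whose sides
move inward with speed $K$. Since $V\in C([0,\infty);L^1_\loc)$, a bound
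$\pm V\le\lambda+Kt_0$ on the base implies $\pm V\le\lambda+Kt$ in the triangle.
By the monotonicity of $V+Mx$, we obtain locally, for small $\tau>0$,
\[
 V(x-K\tau,t)-C\tau\le V(x,t+\tau)\le V(x+K\tau,t)+C\tau\quad\text{a.e.}
\]
Therefore $\pm V_t\le KV_x+C$ in distributions. So $V_t$ is a measure in $\Omega$,
and its singular part is $-\sigma\mu$ with $|\sigma|\le K$. By Proposition
\ref{prop_singular}, $V_t=-f_2-\sigma\mu$. Differentiating in $x$ gives the second
equation.
\end{proof}

The Main Theorem follows from Propositions \ref{prop_estimates} and
\ref{prop_limit}--\ref{prop_laws}.

\section{Proof of Theorem \ref{thm_riemann}}\label{sec_riemann}
The system \eqref{visc} is invariant under
$(x,u,v)\mapsto(x-st,\,u-s,\,v-su+\text{const})$, and so is $e_0$. We may thus
assume that $s=0$ and that $f_1=0$ at both end states. Then
\[
 (u_L,v_L)=(a,a^2),\qquad (u_R,v_R)=(-b,b^2),\qquad a,b\ge1,\qquad a+b\ge4,
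\]
and
\[
 r_L=a-\tfrac12a^2,\qquad z_R=b-\tfrac12b^2,\qquad
 e_0=f_2(a)+f_2(b)=\tfrac13(a+b)(a^2-ab+b^2-3).
\]
Since $a^2-ab+b^2\ge\frac14(a+b)^2\ge4$, we have $e_0>0$. Take
$U_0=\min\{ax,-bx\}$ and $V_0(0)=0$. The reflection $(x,u,v)\mapsto(-x,-u,v)$
exchanges $a$ with $b$ and $r$ with $z$.

We first show that $U^\eps\ge U_0-O(\sqrt\eps)$. We then use this to show that no
mass escapes from the line $x=0$. Fix $T>0$. Superscripts $\eps$ are omitted until
the last subsection.

\subsection{A Lower Bound for $U$}
\begin{lem}\label{lem_local}
There is a constant $K\ge0$, independent of $\eps$, such that
\begin{equation}\label{local}
 r\le r_L+Ke^{(U+bx)/2\eps},\qquad z\le z_R+Ke^{(U-ax)/2\eps}.
\end{equation}
\end{lem}

\begin{proof}
By reflection we may assume $b\ge a$. Then $r_L-r_R=a+b+\frac12(b^2-a^2)>0$, so
$r\le r_L$ everywhere by \eqref{rz} and Lemma \ref{lem_max}. Let
$\mathcal L=\partial_t+(u-1)\partial_x-\eps\partial_x^2$. From \eqref{potentials},
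$\mathcal L(U-ax)=\frac12(u-a)^2+r_L-r$. As in the Hopf--Cole transformation,
exponentiation removes the quadratic term:
\[
 \mathcal L\,e^{(U-ax)/2\eps}=\frac{r_L-r}{2\eps}\,e^{(U-ax)/2\eps}\ge0 .
\]
Also $\mathcal Lz\le0$. Apply Lemma \ref{lem_max} to $z-z_R-Ke^{(U-ax)/2\eps}$,
with $K=(z_L-z_R)_+$.
\end{proof}

\begin{lem}\label{lem_lower}
There is $C_T>0$ such that $U\ge U_0-\theta$ for $t\le T$, where
$\theta=C_T\sqrt\eps$.
\end{lem}

\begin{proof}
Set
\[
 H(p)=\tfrac12p^2+\min\{r_L-p,\ z_R+p\}
 =\tfrac12\min\big\{(p-a)(p+a-2),\ (p+b)(p-b+2)\big\}.
\]
Then $H\le0$ on $[2-a,a]\cup[-b,b-2]$. This union contains $[-b,a]$ because
$a+b\ge4$.

Let $\phi=U_0*\zeta_{\sqrt\eps}$. Since $U_0$ is concave, we have
$U_0-C\sqrt\eps\le\phi\le U_0$. Also $\phi'\in[-b,a]$ and
$|\phi''|\le C_1/\sqrt\eps$. Put $h=\phi-\sqrt\eps\,(1+(C_1+K)t)-U$. Where $h>0$,
both $U-ax$ and $U+bx$ are less than $-\sqrt\eps$. There \eqref{local} gives
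\[
 f_1=\tfrac12u^2+w\le H(u)+Ke^{-1/(2\sqrt\eps)}\le H(u)+K\sqrt\eps ,
\]
and hence $h_t-\eps h_{xx}\le H(u)\le H(u)-H(\phi')\le B|h_x|$. By
Lemma \ref{lem_max}, $h\le0$.
\end{proof}

\subsection{An Upper Bound for $V$}
We measure the deviation from the left state by
\[
 y=u-a,\qquad d=r_L-r,\qquad \Phi=U-ax,\qquad N=V-a^2x+f_2(a)t-(a+1)\Phi .
\]
With $\mathcal P=\partial_t+(a-1)\partial_x-\eps\partial_x^2$, the equations
\eqref{potentials} become
\begin{equation}\label{PhiN}
 \Phi_x=y,\qquad N_x=\ell:=\tfrac12y^2+d,\qquad
 \mathcal P\Phi=\ell-y^2,\qquad \mathcal PN=-2d-\tfrac13y^3 .
\end{equation}
On $\{x\le0\}$, both $\Phi$ and $N$ vanish at $t=0$. By \eqref{bounds}, they are
bounded there for $t\le T$ by a constant $A>0$ independent of $\eps$.

For fixed $\eps$ we also have $|u-a|+|v-a^2|\le C_{\eps,T}\,e^x$. This follows from
Duhamel's formula and Gronwall's inequality in the supremum norm with weight
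$\min\{e^{-x},n\}$, on letting $n\to\infty$. Duhamel's formula for
\eqref{potentials} then shows that $N\to0$ as $x\to-\infty$, uniformly for $t\le T$.

\begin{lem}\label{lem_barrier}
Fix $\kappa\in(0,1]$, and let $S=\Phi+\kappa x+2\kappa^2t$. For small $\eps$,
\[
 N\le Ae^{2+S/\theta}+\gamma(1+t)\qquad\text{for }x\le0,\ t\le T,
\]
where $\gamma=\eps+3\omega$ and $\omega=Ke^{-\theta/\eps}$.
\end{lem}

\begin{proof}
Take $\eps$ so small that $\eps/\theta\le\frac1{20}$ and $\omega<\frac12\kappa^2$.
Let $F=Ae^{2+S/\theta}$ and $h=N-F-\gamma(1+t)$. Then $h<0$ at $t=0$ and near
$x=-\infty$. At $x=0$, Lemma \ref{lem_lower} gives $F\ge A$, so $h<0$ there too. If
the claim fails, $h$ first vanishes at a point with $x<0$ and $t>0$. At that point
$h_x=0$ and $\mathcal Ph\ge0$.

At this point $F<A$, so $S<-2\theta$. Since
\begin{equation}\label{S_controls}
 U+bx=\Phi+(a+b)x\le S\qquad\text{for }x\le0,
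\end{equation}
Lemma \ref{lem_local} gives $d\ge-\omega$. Write $m=F/\theta>0$. The condition
$h_x=0$ says that $\ell=m(y+\kappa)$. If $y<-\kappa$, then $\ell<0$, which
contradicts $\ell\ge\frac12\kappa^2-\omega>0$. So $y\ge-\kappa$. By \eqref{PhiN}
and $a\ge1$,
\[
 \mathcal Ph\le2\omega-\gamma+E,\qquad
 E=-\tfrac13y^3-m\ell+my^2-2m\kappa^2+\tfrac1{20}m(y+\kappa)^2 .
\]
If $y\ge0$, then $\ell\ge my$, and
$\frac13y^3+m^2y\ge\frac2{\sqrt3}my^2\ge\frac{11}{10}my^2$. Hence
\[
 E\le-\tfrac1{10}my^2-2m\kappa^2+\tfrac1{10}m(y^2+\kappa^2)\le0 .
\]
If $-\kappa\le y<0$, then $0\le\ell\le m\kappa$, so $y^2\le2(m\kappa+\omega)$. Hence
\[
 E\le\tfrac23\kappa(m\kappa+\omega)+m\kappa^2-2m\kappa^2+\tfrac1{20}m\kappa^2
 \le\omega .
\]
In both cases $\mathcal Ph\le3\omega-\gamma<0$, a contradiction.
\end{proof}

\subsection{Identification of the Limit}
Take any sequence $\eps\to0$ along which $(U^\eps,V^\eps)\to(U,V)$ as in Section
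\ref{sec_complete}. Let $\Phi$, $N$ and $S$ now denote the limiting functions. For
$t\le T$ put
\[
 \xi(t)=\sup\{x\le0:\ S(\cdot,t)<0\text{ on }(-\infty,x]\}.
\]
Since $|\Phi|\le A$, there is $R$ such that $\xi(t)\ge-R$ for all $t\le T$.

Fix $t$ and $x_1<\xi(t)$. The functions $\Phi^\eps$ are bounded by $A$ and converge
locally uniformly. So there is $\delta>0$ with $S^\eps\le-\delta(1+|x|)$ on
$(-\infty,x_1]$ for all small $\eps$. By \eqref{local} and \eqref{S_controls}, the
negative part of $d^\eps$ tends to zero in $L^1(-\infty,x_1)$. By
Lemma \ref{lem_barrier},
\[
 \int_{-\infty}^{x_1}\big(\tfrac12(y^\eps)^2+d^\eps\big)\,dx=N^\eps(x_1,t)\le o(1).
\]
Hence $y^\eps\to0$ in $L^2(-\infty,x_1)$ and $d^\eps\to0$ in $L^1(-\infty,x_1)$.
On $(-\infty,\xi(t))$ we conclude that $(u^\eps,v^\eps)\to(a,a^2)$ in
$L^2_\loc\times L^1_\loc$, that $N=0$, and that $\Phi$ is independent of $x$.

In particular, for each $t$ we have $f_1^\eps\to0$ in $L^1_\loc(-\infty,-R)$, with
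bounds that are uniform in $t$. Testing the first equation of \eqref{potentials} in
this region gives $\Phi_t=0$ there. Thus $\Phi=0$ and $S=\kappa x+2\kappa^2t$ for
$x\le\xi(t)$. If $\xi(t)<0$, then $S(\xi(t),t)=0$. It follows that
$\xi(t)\ge-2\kappa t$.

Since $\kappa$ is arbitrary, these conclusions hold on all of $\{x<0\}$. By
reflection, the corresponding ones hold on $\{x>0\}$. Therefore
\[
 U=U_0,\qquad
 V=\begin{cases}a^2x-f_2(a)\,t,&x<0,\\ b^2x+f_2(b)\,t,&x>0.\end{cases}
\]
The jump of $V$ at $x=0$ is $e_0t$. The limit does not depend on the sequence, so
the whole family converges. Differentiating in $x$ proves
Theorem \ref{thm_riemann}.\qed

\end{document}
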